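\documentclass[aps,prb,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}

\begin{document}

\title{Renormalized optimal fluctuation and the exact form of the right tail\\
in the directed polymer and Kardar-Parisi-Zhang problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The right tail of the free-energy distribution of a directed polymer of length $L$ in a short-range Gaussian random potential is studied for any transverse dimension $d$ and any positive temperature. It is proved that the whole tail, starting from a power of $\ln L$ times the width of the distribution, is asymptotically given by one deterministic problem. This is the zero-temperature optimal-fluctuation problem with the Gaussian action density replaced by a convex function of one variable. No scaling hypothesis is used. It follows that wherever the tail is a stretched exponential with an action much smaller than $F^3$, its exponents obey $\eta_+(1-\omega)=1+d$. When the action density is a power at small argument, the amplitude of the universal tail is expressed through it explicitly, and the crossover to the non-universal tail at $d\ge3$ is found. The results also describe anomalously slow growth of an initially flat interface.
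\end{abstract}

\maketitle

\section{Introduction}

A directed polymer in a random medium is the simplest model of an elastic object pinned by disorder. Up to a sign, its free energy $F$ is also the height of an interface governed by the Kardar-Parisi-Zhang (KPZ) equation \cite{KPZ,HHZ}. The two tails of the distribution of $F$ have different origins. One favorable path is enough to make $F$ anomalously low, whereas an anomalously high $F$ requires all paths to be unfavorable. The present work deals with the second, collective effect, which forms the right tail.

Kolokolov and Korshunov \cite{KK07,KK08} proposed a picture of this tail for a polymer of length $L$ in $1+d$ dimensions. Its most distant part is controlled by an optimal fluctuation of the potential, with action $S\sim F^{2+d/2}/L^{1-d/2}$ at $d<2$ and $S\sim F^3$ at $d>2$. Closer to the center the saddle-point approximation fails. By inserting scale-dependent parameters into the estimate for the action, they obtained in this universal region
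\begin{equation}\label{KK}
S\sim (F/L^{\omega})^{\eta_+},\qquad \eta_+=\frac{1+d}{1-\omega},
\end{equation}
for $d<4$. Monthus and Garel \cite{MG} found the same relation on hierarchical lattices. The argument of Ref.~\onlinecite{KK08} is heuristic and determines $S$ only in order of magnitude.

The saddle-point problem for the distant part has since been solved explicitly at $d<2$ \cite{KK09,MKV} and analyzed for weak noise at $d>2$ \cite{MSV}. At $d=1$, integrability gives both the universal tail \cite{PS} and the crossover to the distant one \cite{SMP,CG,Tsai}. For non-integrable models two kinds of results are available. Tail exponents have been derived in last- and first-passage percolation under assumptions on curvature and on typical fluctuations \cite{GH,LN}. For deviations proportional to $L$, Basu, Ganguly and Sly \cite{BGS} proved the existence of a rate function in planar first-passage percolation. Verges \cite{Verges} represented it in any dimension through the integral of a local cost; see also Ref.~\onlinecite{OT} for the exclusion process. None of these results gives the leading asymptotics of the action of a non-integrable model in the universal region, where $F/L\to0$.

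Here we show that the renormalized optimal-fluctuation approach has an asymptotically exact formulation. All renormalization effects are contained in one function, the action per unit space-time volume of a uniform increase of the free energy. The resulting variational problem describes the universal part of the tail, the non-universal part and the crossover between them. It does so in every dimension and in both the weak- and the strong-coupling phase.

Section \ref{model} defines the model, and Sec.~\ref{result} states the result. Sections \ref{layer} and \ref{coarse} construct the renormalized action density and control its finite-size corrections. Section \ref{tail} derives matching bounds on the tail. Section \ref{univ} applies them to Eq.~(\ref{KK}), to its amplitude and to the crossover, and Sec.~\ref{concl} compares the results with earlier ones. Two appendices contain auxiliary estimates.

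Throughout, one end of the polymer is fixed and the other is free. In the KPZ language we study the lower tail of the height for a flat initial condition.

\section{The model}\label{model}

The displacement $x(t)\in\mathbb R^d$ of the polymer is described by the Hamiltonian
\begin{equation}
H=\int_0^L dt\,\Big[\frac J2\dot x^2+V(t,x(t))+v_0\Big].
\end{equation}
The potential is the spatial convolution $V=\varphi*W$, where $W$ is a centered Gaussian field with
\[
\overline{W(t,x)W(t',x')}=U_0\,\delta(t-t')\delta(x-x'),
\]
and $\varphi$ is a smooth, spherically symmetric probability density that vanishes for $|x|>\xi/2$. We use units in which $J$, $\xi$ and the temperature equal one. The remaining parameter $U_0>0$ is arbitrary.

A time interval $I$ of length $\ell$ will be called a layer. The partition function of paths that cross it from $x$ to $y$ is $(2\pi\ell)^{-d/2}e^{-f_I(x,y)}$, where
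\begin{equation}\label{f}
f_I(x,y)=\frac{|x-y|^2}{2\ell}+D_I(x,y),\qquad
D_I(x,y)=-\ln\Big\langle e^{-\int_I[V(t,x_{xy}+\beta)+v_0]dt}\Big\rangle_\beta .
\end{equation}
Here $x_{xy}(t)$ is the straight line from $x$ to $y$, and $\beta(t)$ is a Brownian bridge. Since $V$ is $\delta$-correlated in time, the fields $D_I(x+a,y+a')$ and $D_I(x,y)$ have the same distribution for all $a,a'$. This is the statistical tilt symmetry \cite{SVBO}.

Let $D_t=D_{[0,t]}(0,0)$. The constant $v_0\ge0$ is fixed by $\overline{D_t}/t\to0$, so that the free energy is counted from its extensive part. We are interested in
\begin{equation}
F_L=-\ln\int\frac{dy}{(2\pi L)^{d/2}}\,e^{-f_{[0,L]}(0,y)},\qquad
S_L(F)=-\ln{\rm Prob}(F_L\ge F).
\end{equation}
Minus the logarithm of the probability of any event will be called its action.

The width of the distribution is defined as
\begin{equation}\label{F*}
F_*(L)=\inf\big\{b\ge1:\ \overline{e^{|D_t|/b}}\le2\ \text{ for all }t\le L\big\}.
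\end{equation}
One expects $F_*\sim L^\omega$ in the strong-coupling phase. We use only the bound
\begin{equation}\label{half}
F_*(L)\le C_\delta L^{1/2+\delta}\qquad(L\ge1,\ \delta>0),
\end{equation}
derived in Appendix \ref{width}. By Jensen's inequality $F_L$ does not exceed a Gaussian average of $D_{[0,L]}(0,y)$ over $y$. Hence
\begin{equation}\label{Smin}
S_L(F)\ge F/F_*(L)-\ln2 .
\end{equation}

\section{Renormalized optimal-fluctuation problem}\label{result}

For a set $\Lambda$ of starting points and a function $\psi(x,y)$, introduce the action of the constraint $f_I\ge\psi$,
\begin{equation}\label{C}
\cC_I(\Lambda,\psi)=-\ln{\rm Prob}\big[f_I(x,y)\ge\psi(x,y)\text{ for all }x\in\Lambda,\ y\in\mathbb R^d\big].
\end{equation}
For a constant $\psi=h$ and a cube $\Lambda_r$ of side $r$, put
\begin{equation}\label{p}
Q_\ell(h)=\lim_{r\to\infty}\frac{\cC_I(\Lambda_r,h)}{r^d},\qquad
p_\ell(\mu)=\frac{Q_\ell(\mu\ell)}{\ell},\qquad
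p(\mu)=\lim_{\ell\to\infty}p_\ell(\mu).
\end{equation}
Thus $p(\mu)$ is the action per unit space-time volume needed to raise the free energy per unit length by $\mu$ everywhere. We shall prove that these limits exist, that $p$ is convex and nondecreasing, and that
\begin{equation}\label{pb}
\frac{(\mu-v_0)_+^2}{2U_0}\le p(\mu)\le\frac{\mu_+^2}{2U_0},
\end{equation}
where $a_+=\max(a,0)$.

For a nonrandom function $\mu(t,x)\ge0$, consider the ground-state energy
\begin{equation}
\cF\{\mu\}=\inf_{x(0)=0}\int_0^Ldt\,\Big[\frac{\dot x^2}2+(\varphi*\mu)(t,x(t))\Big],
\end{equation}
and define
\begin{equation}\label{var}
\cS_L(F)=\inf\Big\{\int_0^Ldt\int dx\;p(\mu(t,x)):\ \cF\{\mu\}\ge F\Big\}.
\end{equation}
With $\mu^2/2U_0$ in place of $p(\mu)$, this is the usual optimal-fluctuation problem at zero temperature.

Our main result is the following. {\em There exist $\Gamma=\Gamma(d)$ and constants $C,K_0$, depending only on $d$, $\varphi$ and $U_0$, such that}
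\begin{equation}\label{main}
\cS_L\big[(1-C/K)F\big]\le S_L(F)\le\cS_L\big[(1+C/K)F\big]
\end{equation}
{\em whenever}
\begin{equation}\label{range}
L\ge1,\qquad K\equiv\ln(LF)\ge K_0,\qquad F\ge K^\Gamma F_*(L).
\end{equation}
In other words, problem (\ref{var}) gives the free energy reached with a prescribed small probability, up to a relative error $O(1/K)$. Wherever $d\ln\cS_L/d\ln F$ stays bounded, as it does for a power law, this means $S_L/\cS_L\to1$.

Three elementary properties of problem (\ref{var}) will be needed. First, multiplying $\mu$ by $\nu\le1$ shows that
\begin{equation}\label{conv}
\cF\{\nu\mu\}\ge\nu\cF\{\mu\},\qquad\cS_L(\nu F)\le\nu\cS_L(F).
\end{equation}
Second, the choice $\mu=F$ for $t\le1$ and $|x|\le\sqrt{2F}+1$, with $\mu=0$ elsewhere, gives
\begin{equation}\label{Smax}
\cS_L(F)\le CF^{2+d/2}\qquad(L,F\ge1).
\end{equation}
Third, if $\iint p(\mu)\le S$, then Eq.~(\ref{pb}) and the Schwarz inequality give
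\begin{equation}\label{short}
\int_0^t\sup_x(\varphi*\mu)\,dt'\le v_0t+C(St)^{1/2}.
\end{equation}

\section{Action of a single layer}\label{layer}

In Secs.~\ref{layer} and \ref{coarse}, $K$ is any sufficiently large number. The letters $C$ and $c$ denote positive constants independent of $K$, which may change from line to line. A quantity is called {\em moderate} if it is at most $e^{CK}$. All lengths, energies, actions, durations and inverse durations are taken to be moderate, except in explicitly indicated limits.

\subsection{Gaussian inequalities}\label{gauss}

We use four standard facts. The passage from finitely many variables to white noise in (i) and (ii) is described in Appendix \ref{reg}.

(i) Call an event increasing if it is preserved when a nonnegative function is added to $W$. Increasing events are positively correlated \cite{Pitt}. The action of several constraints (\ref{C}) imposed together is therefore at most the sum of their actions. In particular, the first limit in Eq.~(\ref{p}) exists and equals the infimum over $r$.

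(ii) The free energy is a concave functional of $W$, so the pairs $(W,\psi)$ that satisfy a constraint form a convex set. Marginals of log-concave functions are log-concave \cite{Prekopa}, and hence $\cC_I(\Lambda,\psi)$ is convex in $\psi$. If all constraints of a family have action at most $s$, so does their average.

(iii) If an event $\cA$ has probability at least $1/2$, the event $W-g\in\cA$ has action at most $(\sqrt s+2)^2$, where $s=\iint g^2/2U_0$. Conversely, the mean $\bar W$ of $W$ conditioned on an event of action $s$ obeys $\iint\bar W^2/2U_0\le s$. Both statements follow from the Cameron-Martin formula \cite{Bog} and Jensen's inequality.

(iv) The free energy of any fixed set of paths in a layer deviates from its median by more than $z$ with probability at most $2e^{-cz^2/\ell}$. This is Gaussian concentration \cite{Bog}.

In addition, by the tilt symmetry, $\cC_I$ is unchanged by the replacement
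\begin{equation}\label{tilt}
\Lambda\to\Lambda-a,\qquad
\psi(x,y)\to\psi(x+a,y+a')-\frac{(a'-a)\cdot(y-x)}\ell-\frac{|a'-a|^2}{2\ell}.
\end{equation}
Finally, shifting the bridge in Eq.~(\ref{f}) and applying Jensen's inequality gives, for any path $x(t)$ from $x$ to $y$,
\begin{equation}\label{Jensen}
f_I(x,y)\le\int_Idt\,\Big[\frac{\dot x^2}2+v_0+\langle V(t,x(t)+\beta(t))\rangle_\beta\Big].
\end{equation}

\subsection{Typical realizations}\label{typ}

Choose energies $G\ge b\ge K^2F_*(\ell)$ and set
\[
w=(KG\ell)^{1/2},\qquad\lambda=1-1/K.
\]
Split the average in Eq.~(\ref{f}) into the bridges with $\max|\beta|\le w$ and the rest, writing $e^{-D}=e^{-D^{\rm in}}+e^{-D^{\rm out}}$. Define $f^{\rm loc}=|x-y|^2/2\ell+D^{\rm in}$ for $|x-y|\le w$, and $f^{\rm loc}=\infty$ otherwise. Then $f^{\rm loc}\ge f$, and $f^{\rm loc}(x,\cdot)$ depends only on the noise within a distance $2w+1/2$ of $x$.

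Let $\Omega$ be a ball of moderate radius. The next two statements are proved in Appendix \ref{reg}.

{\em Continuity.} Except with probability $\exp(-e^{K^{5/4}})$, the functions $D$, $D^{\rm in}$ and $D^{\rm out}$ vary by at most 1 over distances $e^{-K^{3/2}}$ in $\Omega\times\Omega$. The exceptional probability is much smaller than $e^{-S}$ for every moderate $S$. By a {\em net} we mean a grid of this fineness. It has at most $e^{CK^{3/2}}$ points.

{\em Typical bounds.} There is an increasing event $\cT$, of probability at least $1-e^{-cK^2}$, on which
\begin{equation}\label{T}
f(x,y)\ge\lambda\frac{|x-y|^2}{2\ell}-b,\qquad
f(x,y)\ge\min\{f^{\rm loc}(x,y),2G\}-1
\end{equation}
for all $x\in\Omega$ and $y\in\mathbb R^d$. Moreover, at fixed $x,y$ one has $|D^{\rm in}|<2b$ with probability at least $1-e^{-cK^2}$.

By (i), adding $\cT$ to a constraint raises the action by $O(e^{-cK^2})$. Even after multiplication by a moderate number, such terms are smaller than every explicit error term below. We do not write them.

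\subsection{Dependence on the transverse size}

Let $\ell\ge1$ and $\psi\le2G$, and let the cubes $\Lambda^{(i)}$ be separated by at least $5w$. The events $f^{\rm loc}\ge\psi$ on different cubes are independent. Each follows from $f\ge\psi$, and together with $\cT$ each implies $f\ge\psi-1$. Therefore
\begin{equation}\label{super}
\cC_I\Big(\bigcup_i\Lambda^{(i)},\psi\Big)\ge\sum_i\cC_I(\Lambda^{(i)},\psi-1).
\end{equation}
Filling a very large cube with separated cubes of side $r$, we find for $h\le2G$
\begin{equation}\label{box}
\cC_I(\Lambda_r,h)\le(r+5w)^d\,Q_\ell(h+1).
\end{equation}

In the opposite direction, a nonuniform constraint costs at least as much as its mean:
\begin{equation}\label{avg}
\cC_I(\Lambda_r,\psi)\ge r^dQ_\ell(h)\quad\text{if}\quad
r^{-d}\int_{\Lambda_r}\psi(x,x+e)\,dx\ge h\ \text{ for all }e\in\mathbb R^d.
\end{equation}
To see this, extend $\psi$ periodically under simultaneous shifts of $x$ and $y$. By (i), every translate of the extended constraint has action at most $(n+1)^d\cC_I(\Lambda_r,\psi)$ on $\Lambda_{nr}$. By (ii), the same is true of the average of the translates, which is at least $h$. Letting $n\to\infty$ gives Eq.~(\ref{avg}).

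For $\mu\ge0$ we also have
\begin{equation}\label{plb}
\frac{(\mu-v_0)_+^2}{2U_0}\le p_\ell(\mu)\le\frac{(\mu+3b/\ell)^2}{2U_0}.
\end{equation}
For the lower bound, apply Eq.~(\ref{Jensen}) to constant paths, condition on the constraint and integrate over $\Lambda_r$. This gives $(\mu-v_0)\ell r^d\le(\ell r^d\iint\bar W^2)^{1/2}$, and (iii) applies. For the upper bound, take $G=\mu\ell+b$, and let $g=\mu+2b/\ell$ on $I\times\Lambda_{r+5w}$ and $g=0$ elsewhere. By Eq.~(\ref{T}), $W-g\in\cT$ implies $f\ge\mu\ell$ on $\Lambda_r$. It remains to use (iii) with a large moderate $r$.

\section{Coarse graining}\label{coarse}

\subsection{Reduction to nonrandom profiles}\label{prof}

We now replace a large value of the free energy by constraints on individual layers with nonrandom right-hand sides. The number of possible right-hand sides has to be small enough not to affect the action.

Divide $[0,L]$ into consecutive intervals $I_0,I_1',I_1,\dots,I_M',I_M$. The short intervals $I_k'$ will be called links. Let $b\ge K^2F_*(\ell)$, where $\ell$ is the greatest of the lengths. Take cubes $B_1,\dots,B_M$ of volume $|B_k|\ge1$ and a number $N$ such that
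\begin{equation}\label{N}
1\le N\le b^3|B_k|.
\end{equation}
Cut $B_k$ into $N_k\le N$ equal cubic cells, whose side $a_k$ lies between $\max\{1,(|B_k|/N)^{1/d}\}$ and twice this value. We require the links to satisfy
\begin{equation}\label{link}
a_k^2\le Kb\,|I_k'|\le2a_k^2 .
\end{equation}
Let $F$ be a positive integer. Let $\cA$ be either the event $F_L\ge F$, in which case $B_0=\{0\}$, or the event $f_{[0,L]}\ge F$ on $B_0\times\mathbb R^d$ for a cube $B_0$. Denote its action by $S$.

{\em Then there exist nonrandom functions $0\le\phi_k\le\phi_k^+\le F$, with $\phi_0=F$ and $\phi_{M+1}^+=0$, such that}
\begin{align}
&\sum_{k=0}^M\cC_{I_k}\big(B_k,\ \phi_k(x)-\phi^+_{k+1}(y)-b\big)\le S+CKMN+1,\label{cg1}\\
&\sum_{k=1}^Mj_k\le Cb\Big(KM+\frac SN\Big),\qquad
j_k\equiv\frac1{|B_k|}\int_{B_k}(\phi_k^+-\phi_k)\,dx.\label{cg2}
\end{align}

We first bound the free energy of the links. For a cell $\alpha\subset B_k$, let $X_\alpha$ be $dKb+\max(D^{\rm in}_{I_k'})_+$ rounded up to an integer. Here $G=b$, and the maximum is taken over a net in $\alpha\times\alpha$. By Eq.~(\ref{link}), $f_{I_k'}\le X_\alpha$ on $\alpha\times\alpha$ whenever the continuity property holds. The variable $X_\alpha$ depends only on the noise in the link within a distance $2a_k$ of $\alpha$.

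As in (ii), $-\ln{\rm Prob}(D^{\rm in}\ge z)$ is convex in $z$. It is below 1 at $z=-2b$ and above $cK^2$ at $z=2b$, so it exceeds $cK^2z/b$ for $z\ge2b$. Summation over the net gives
\[
\overline{e^{mX_\alpha}}\le e^{CKbm}
\]
for $m=K/b$. If $a_k\le2$, then $|I_k'|\le8/(Kb)$, and (iv) gives the same bound for $m=Kb^2$. Jensen's inequality extends it to smaller positive $m$. In view of Eq.~(\ref{N}), it holds in all cases for $m\le cKN/(bN_k)$.

The cells of each $B_k$ fall into a bounded number of classes of independent ones, and different links are independent. For $X=\sum_kN_k^{-1}\sum_{\alpha\subset B_k}X_\alpha$, H\"older's inequality therefore yields $\overline{e^{NX/b}}\le e^{CKMN}$. Thus $X\le Cb(KM+S/N)$ except with probability $e^{-S}/8$. By (i), with probability at least $e^{-S}/2$ this bound holds together with $\cA$, the continuity property, and $\cT$ in all layers.

For such a realization, define the profiles recursively, starting from $\phi^+_{M+1}=0$. On a cell $\alpha\subset B_k$ put
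\[
\phi_k=\min\Big\{F,\Big\lfloor\inf_{x\in\alpha,\;y}\big[f_{I_k}(x,y)+b+\phi^+_{k+1}(y)\big]\Big\rfloor\Big\},\qquad
\phi_k^+=\min\{F,\phi_k+X_\alpha\}.
\]
Outside $B_k$ put $\phi_k=0$ and $\phi_k^+=F$. The number $\phi_0$ is defined by the first formula with $\alpha=B_0$. The profiles are nonnegative by Eq.~(\ref{T}). The constraints in Eq.~(\ref{cg1}) hold by construction, and so does Eq.~(\ref{cg2}).

Suppose that $\phi_0<F$. Then there are points $x_0\in B_0$ and $y_0$ with $f_{I_0}(x_0,y_0)+b+\phi_1^+(y_0)<\phi_0+1$. This forces $\phi_1^+(y_0)<F$, so $y_0$ lies in a cell $\alpha\subset B_1$ on which $\phi_1^+=\phi_1+X_\alpha$. We choose $x_1\in\alpha$ and $y_1$ in the same way, and continue. Along the resulting chain, the sum of $f$ over all layers and links is at most $\phi_0-(M+1)(b-1)$. By Eq.~(\ref{T}) all its points are at moderate distances.

Integration over neighborhoods of these points of size $e^{-K^{3/2}}$ adds at most $CK^{3/2}\ll b$ per point to the free energy. The total free energy is then below $F$, which contradicts $\cA$. Hence $\phi_0=F$.

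There are at most $(F+1)^{2MN}$ possible sets of profiles. One of them therefore occurs with probability at least $e^{-S-CKMN}/2$. Since different layers are independent, Eq.~(\ref{cg1}) follows.

\subsection{The limit of a thick layer}\label{thick}

The universal tail involves $\mu\to0$, so the mere existence of $p$ is not enough. We prove the following quantitative statement. Let
\[
\ell\ge1,\qquad b\ge K^2F_*(\ell),\qquad 1/b\le\varepsilon\le c,\qquad0\le\mu\le b^{3/2}/\ell.
\]
Then
\begin{equation}\label{fs}
p(\mu')\le(1+C\varepsilon)p_\ell(\mu)+e_\ell,\qquad
p_\ell(\mu')\le(1+C\varepsilon)p(\mu)+e_\ell,
\end{equation}
where
\[
\mu'=(1-C\varepsilon)\mu-\frac{CKb}{\varepsilon\ell},\qquad
e_\ell=\frac{CK}{\ell\,(\varepsilon\ell b)^{d/2}}.
\]
We first establish Eq.~(\ref{fs}) with $p_{L'}$ in place of $p$, for any moderate $L'\ge(\ell b/\varepsilon)^3$. For the layer $[0,L']$ we use Sec.~\ref{typ} with $G=\mu L'+K^2F_*(L')$, and denote its $w$ by $w'$. The transverse size $R$ is moderate but much larger than all other scales.

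For the first inequality, divide $[0,L']$ into $M$ layers of length $\ell$ and two layers of length between $\ell/2$ and $\ell$. On $\Lambda_{R+4w'}$ impose $f\ge\mu\ell-1$ in the former and $\cT$ in the latter. The paths that contribute to $f^{\rm loc}_{[0,L']}$ from $\Lambda_R$ stay in this cube, and each integration over an intermediate point gives a moderate factor. Adding $\cT$ for $[0,L']$, we obtain $f_{[0,L']}\ge M(\mu\ell-Cb)$ on $\Lambda_R$. By (i) and Eq.~(\ref{box}),
\[
Q_{L'}\big(M\mu\ell-CMb\big)\le(1+\varepsilon)MQ_\ell(\mu\ell).
\]
Since $(1-\varepsilon)L'\le M\ell\le L'$, this is the required inequality.

The second inequality follows from Eq.~(\ref{T}) if $\mu\ell\le b$. Otherwise apply Sec.~\ref{prof} to $[0,L']$ with all $B_k=\Lambda_R$, all $|I_k|=\ell$, and
\[
F=\lfloor\mu L'\rfloor-1,\qquad
N=R^d\big[\varepsilon\ell\,p_{L'}(\mu)/K+(\varepsilon\ell b)^{-d/2}\big].
\]
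Condition (\ref{N}) follows from Eqs.~(\ref{plb}) and (\ref{half}). The links allowed by Eq.~(\ref{link}) have lengths between $1/(Kb)$ and $\varepsilon\ell$. They are numerous enough for the factor of two in Eq.~(\ref{link}) to let the total length be exactly $L'$. By Eq.~(\ref{box}), $S\le(1+\varepsilon)R^dL'p_{L'}(\mu)+1$, and therefore $S/N\le CKM/\varepsilon$.

Adding $\cT$, we may replace each constraint in Eq.~(\ref{cg1}) by its maximum with $|x-y|^2/3\ell-b$. Then Eq.~(\ref{avg}) applies with
\[
h_k=R^{-d}\int_{\Lambda_R}(\phi_k-\phi^+_{k+1})\,dx-2b.
\]
Indeed, for $|e|^2\ge3\ell(F+b)$ the added term is at least $F$. For smaller $e$, the shift changes the mean of $\phi^+_{k+1}$ by at most $CF|e|/R\le1$.

Equation (\ref{cg2}) gives $\sum_kh_k\ge F-CKMb/\varepsilon$. Since $Q_\ell$ is convex, Eq.~(\ref{cg1}) implies
\[
(M+1)\,Q_\ell(\mu\ell-CKb/\varepsilon)\le R^{-d}(S+CKMN+1).
\]
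Substitution of $S$ and $N$ gives the second inequality.

To take the limit, apply these inequalities with $\ell=t$, $K=\ln t$, $b=t^{3/4}$ and $\varepsilon=t^{-1/8}$, as Eq.~(\ref{half}) permits for large $t$. For $t^6\le L'\le t^{36}$ and $\mu\le t^{1/8}$, they compare $p_t$ with $p_{L'}$, and all relative and additive errors are $O(t^{-1/9})$. A negative argument may be replaced by zero, because $p_t(0)\le Ct^{-1/2}$.

The errors are summable along $t,t^6,t^{36},\dots$, so the comparison holds for all $L'\ge t^6$. The functions $p_t$ are convex and locally uniformly bounded, hence locally equicontinuous, and therefore they converge. The limit $p$ obeys the same comparison with $p_t$, and Eq.~(\ref{plb}) gives Eq.~(\ref{pb}). Finally, Eq.~(\ref{fs}) follows by comparing $p_\ell$ with $p_{L'}$ and $p_{L'}$ with $p$, for a sufficiently large moderate $L'$.

\section{Right tail}\label{tail}

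\subsection{Choice of scales}

We now prove Eq.~(\ref{main}). Let $F$ and $L$ satisfy Eq.~(\ref{range}); changing $F$ by a bounded factor at fixed $K$ does not affect the argument. Put
\begin{equation}
\theta=K^{-14},\quad\sigma=\frac F{K^{16}},\quad b=\frac\sigma{K^{d+2}},\quad
t_c=\frac F{K^2},\quad\varepsilon=\frac1K,\quad G=F.
\end{equation}
For large $\Gamma$ we have $b\ge K^2F_*(L)$ and $b^{3/2}\ge KF$.

We use times $t_1<\dots<t_{M+1}=L$ with $\ell_k\equiv t_{k+1}-t_k=\theta t_k$, and set $I_0=[0,t_1]$. Their number is $M\le CK^{15}$, so an error $C\sigma$ in each layer adds up to $CF/K$. The transverse scales are
\[
r(t)=(t_ct)^{1/2},\qquad r_k=r(t_k),\qquad\Delta_k=r_k/K^4,\qquad
w_k=(KF\ell_k)^{1/2}=\Delta_k/K^{3/2}.
\]
The cube $B_k$ is centered at the origin and has half-side $3(Ft_k)^{1/2}=3Kr_k$.

A tilde denotes smoothing at the current scale, $\tilde g(x)=\langle g(x+r(t)\zeta)\rangle_\zeta$, where $\zeta$ has a fixed smooth even density. If $0\le g\le F$, the gradient $u$ of $\tilde g$ at time $t_k$ or $t_{k+1}$ is at most $CF/r_k$. Over distances $C\Delta_k$ it varies by at most $u_*=CF/(K^4r_k)$. Consequently
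\begin{equation}\label{small}
\ell_k|u|\ll w_k,\qquad
\ell_k|u|u_*+K\ell_ku_*^2+\int_{t_k}^{t_{k+1}}\dot r^2dt\le C\sigma .
\end{equation}
On $\cT$ we can use the implication
\begin{equation}\label{mix}
f\ge\psi-u_*|x-y|\quad\Longrightarrow\quad f\ge\lambda\psi-C\sigma .
\end{equation}
It is obtained by adding the inequality on the left, with weight $\lambda$, to the first inequality in Eq.~(\ref{T}), with weight $1/K$.

The error $e_\ell$ of Eq.~(\ref{fs}), integrated over the cubes $B_k$ in all layers, is at most $K^{\Gamma_0}$, where $\Gamma_0$ depends only on $d$. We take $\Gamma\ge\Gamma_0+2$. By Eq.~(\ref{Smin}) this error is then below $S_L(F)/K$.

\subsection{A bound from above}\label{above}

Let $\cF\{\mu\}\ge F$ and $\iint p(\mu)\le CF^{2+d/2}$, and write $v=\varphi*\mu$. We construct an event that imitates the potential $v$. Take $t_1$ between $F^{-2-d/2}/2$ and $F^{-2-d/2}$, and let $I_k=[t_k,t_{k+1}]$. Let the density of $\zeta$ be proportional to $\exp(-\sqrt{1+\zeta^2})$. Then $|\nabla\tilde v|\le\tilde v/r(t)$, so $\tilde v$ changes only by a factor $1+O(K^{-4})$ over distances $C\Delta_k$.

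Let $\phi_k(x)$ be the smaller of $F$ and the ground-state energy in the potential $v$ on $[t_k,L]$ with $x(t_k)=x$. Averaging over the trial paths $x_{xy}(t)+r(t)\zeta$ gives
\begin{equation}\label{dp}
\tilde\phi_k(x)-\tilde\phi_{k+1}(y)\le\frac{|x-y|^2}{2\ell_k}+\int_{I_k}\tilde v(t,x_{xy}(t))\,dt+C\sigma .
\end{equation}
We impose $\cT$ in all layers, with $\Omega$ of radius $(LF)^2$. Further constraints will be chosen to ensure
\begin{equation}\label{goal}
f_{I_k}(x,y)\ge\lambda\big[\tilde\phi_k(x)-\tilde\phi_{k+1}(y)\big]-C\sigma
\qquad(x\in B_k,\ y\in\mathbb R^d).
\end{equation}
For $|x-y|>w_k$ this already follows from $\cT$.

In the layers with $t_k<t_c$, put $g=(\tilde\mu-v_0)_+$ and require $W-g\in\cT$. The shift raises $f^{\rm loc}$ by at least $\lambda\int\tilde v(t,x_{xy})dt-v_0\ell_k$, and here $\ell_k\le\sigma$. Equations (\ref{T}) and (\ref{dp}) then give Eq.~(\ref{goal}). By (iii), Eq.~(\ref{pb}) and Jensen's inequality, the joint action for all these layers is at most $(1+1/K)\iint p(\mu)+CK$, with the integral taken over them.

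In each remaining layer, cover $B_k$ by disjoint cubes of side $\Delta_k$. For the cube centered at $z$ put
\[
u=-\nabla\tilde\phi_{k+1}(z),\qquad
h=\min\Big\{F,\ (1+1/K)\int_{I_k}\tilde v(t,z)\,dt\Big\},
\]
and impose, for $x$ in the cube,
\begin{equation}\label{imp}
f_{I_k}(x,y)\ge h-\sigma+u\cdot(y-x)-\ell_ku^2/2 .
\end{equation}
Equation (\ref{dp}) and $0\le\tilde\phi\le F$ give
\[
\tilde\phi_k(x)-\tilde\phi_{k+1}(x+\ell_ku)\le h+\ell_ku^2/2+C\sigma.
\]
For $|x-y|\le w_k$, Eq.~(\ref{small}) gives
\[
\tilde\phi_{k+1}(x+\ell_ku)-\tilde\phi_{k+1}(y)\le u\cdot(y-x)-\ell_ku^2+u_*|x-y|+C\sigma.
\]
The sum of these inequalities, together with Eqs.~(\ref{imp}) and (\ref{mix}), yields Eq.~(\ref{goal}).

By Eq.~(\ref{tilt}), constraint (\ref{imp}) has the same action as the constant constraint $h-\sigma$. By Eqs.~(\ref{box}) and (\ref{fs}), this action is at most
\[
(1+C/K)\,\ell_k\Delta_k^d\,\big\{p\big[(1+C/K)h/\ell_k\big]+e_{\ell_k}\big\}.
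\]
The ratio $h/\ell_k$ is at most $1+C/K$ times the space-time average of $\tilde v$ over the cube. By (i) and Jensen's inequality, the action of all the constraints is at most
\begin{equation}\label{total}
(1+C/K)\iint p\big[(1+C_1/K)\mu\big]+CK^{\Gamma_0}+CK,
\end{equation}
with a constant $C_1$ that does not depend on $\mu$.

In the first layer, Eq.~(\ref{short}) and the same trial paths give $F\le|y|^2/2t_1+\tilde\phi_1(y)+Ct_c$. Hence $f_{I_0}(0,y)\ge\lambda[F-\tilde\phi_1(y)]-Ct_c$ on $\cT$. For a chain of points $x_k\in B_k$, Eq.~(\ref{goal}) now telescopes to
\[
\sum_kf_{I_k}\ge(1-C/K)F.
\]
A chain in $\Omega$ that leaves some $B_k$ has elastic energy above $4F$, so it obeys the same bound by Eq.~(\ref{T}). Integration over the points lowers the free energy by at most $CKM\le F/K$.

The paths that leave $\Omega$ have mean weight at most $C\exp(CL-cL^3F^4)$. The event that their weight is below $e^{-F}$ is increasing and has probability above $1/2$, so we can add it as well. On the resulting event $F_L\ge(1-C/K)F$.

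Finally, take for $(1+C_1/K)\mu$ an almost optimal function for $\cS_L[(1+C_1/K)F]$, which Eqs.~(\ref{conv}) and (\ref{Smax}) allow. The additive terms in Eq.~(\ref{total}) are absorbed by Eq.~(\ref{Smin}), and the prefactor by Eq.~(\ref{conv}). This proves the right inequality in Eq.~(\ref{main}).

\subsection{A bound from below}

We may assume that $F$ is an integer. Put $S=S_L(F)$. Our aim is to construct a function $\mu$ with $\cF\{\mu\}\ge(1-C/K)F$ and $\iint p(\mu)\le(1+C/K)S$.

Choose $t_1$ between $t_c$ and $2t_c$, or put $t_1=L$ and $M=0$ if $L\le2t_c$. Split $[t_k,t_{k+1}]$ into a link $I_k'$ and a layer $I_k$ of length $\ell_k'$. Apply Sec.~\ref{prof} with $N=S/[K^2(M+1)]$. Condition (\ref{N}) holds because $|B_k|\ge b^d$ and, by Sec.~\ref{above}, $S\le CF^{2+d/2}\le b^{3+d}$. By Eq.~(\ref{Smin}), $N\ge K^{\Gamma-18}$. For large $\Gamma$ the links therefore satisfy $|I_k'|\le\ell_k/K$. We obtain constraints of total action at most $(1+C/K)S$, with
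\begin{equation}\label{jumps}
K^d\sum_kj_k\le CF/K .
\end{equation}

Let $\zeta$ now be supported in the unit ball. Apply Eq.~(\ref{tilt}) in the $k$th layer with $a=r_k\zeta$ and $a'=r_{k+1}\zeta$, where $r_0=0$, and average over $\zeta$. By (ii) this does not increase the action. The constraints become
\begin{equation}\label{smooth}
f_{I_0}(0,y)\ge F-\tilde\phi_1^+(y)-Ct_c,\qquad
f_{I_k}(x,y)\ge\tilde\phi_k(x)-\tilde\phi^+_{k+1}(y)-C\sigma .
\end{equation}
The second one is imposed at the points of $B_k$ farther than $r_k$ from its boundary. At these points $\tilde\phi_k^+-\tilde\phi_k\le CK^dj_k$.

For $t<t_1$ put $\mu(t,x)=[\langle\bar W(t,x+\beta(t))\rangle_\beta]_+$, where $\bar W$ is the mean of $W$ conditioned on the first constraint. By (iii) and Eq.~(\ref{pb}), $\iint p(\mu)$ over this layer does not exceed the action of that constraint. The conditional mean of Eq.~(\ref{Jensen}) shows that every path from the origin obeys
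\begin{equation}\label{core}
\int_0^{t_1}dt\,\big[\dot x^2/2+\varphi*\mu\big]\ge F-\tilde\phi_1^+(x(t_1))-Ct_c .
\end{equation}
If $M=0$, the construction is complete.

For $k\ge1$, consider a cube of side $\Delta_k$ centered at a point $z$ with $|z|\le2(Ft_k)^{1/2}$. Put $\chi=\tilde\phi_k-\tilde\phi_{k+1}^+$ and $u=-\nabla\tilde\phi^+_{k+1}(z)$. Together with $\cT$, constraint (\ref{smooth}) implies on this cube that
\[
f_{I_k}(x,y)\ge\lambda[\chi(x)+u\cdot(y-x)]-C\sigma.
\]
For $|x-y|\le\Delta_k$ this follows from Eq.~(\ref{mix}), and for other $y$ from $\cT$ alone. We remove the linear term by Eq.~(\ref{tilt}), with $a=0$ and $a'=\lambda u\ell_k'$, and apply Eq.~(\ref{avg}). The action on the cube is then at least $\Delta_k^dQ_{\ell_k'}(h_k(z)-C\sigma)$, where
\[
h_k(z)=\Phi_k(z)-\Phi^+_{k+1}(z)+\lambda^2u^2\ell_k'/2 .
\]
Here $\Phi_k(z)$ and $\Phi^+_{k+1}(z)$ are the averages of $\lambda\tilde\phi_k$ and $\lambda\tilde\phi^+_{k+1}$ over the cube. Note that $h_k\le2F$.

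Place such cubes on a grid of spacing $\Delta_k+5w_k$, use Eq.~(\ref{super}), and average over the position of the grid. The action of the layer is at least $(1-C/K)\int dz\,Q_{\ell_k'}(h_k(z)-C\sigma)$. For $t_k\le t<t_{k+1}$ we accordingly define
\begin{equation}\label{mu}
\mu(t,z)=\ell_k^{-1}\big[(1-C/K)h_k(z)-C\sigma\big]_+
\end{equation}
when $|z|\le2(Ft_k)^{1/2}$, and $\mu=0$ otherwise. Convexity gives $\ell_kp(h/\ell_k)\le\ell_k'p(h/\ell_k')$. With large enough constants in Eq.~(\ref{mu}), Eq.~(\ref{fs}) therefore gives $\iint p(\mu)\le(1+C/K)S$ over the whole interval $[0,L]$.

It remains to bound $\cF\{\mu\}$. For $|y-z|\le\Delta_k$ we have $\Phi^+_{k+1}(z)-\Phi^+_{k+1}(y)\le\lambda u\cdot(y-z)+u_*|y-z|$. Changing the side of the averaging cube from $\Delta_k$ to $\Delta_{k+1}$ changes an average by at most $CF\theta/K^4\le\sigma$. Completing the square and using Eq.~(\ref{small}), we find
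\begin{equation}\label{step}
\Phi_k(z)-\Phi_{k+1}(y)\le h_k(z)+(1+C/K)\frac{|y-z|^2}{2\ell_k}+C\sigma+CK^dj_{k+1},
\end{equation}
where $\Phi_{M+1}=j_{M+1}=0$.

Only paths with elastic energy below $F$ need to be considered. For such a path, for $\tau\in[0,1]$ and for $e$ in the support of $\varphi$, put
\[
x_k=x(t_k+\tau\ell_k)-e\quad(1\le k\le M),\qquad x_{M+1}=x_M.
\]
Then $|x_k|\le2(Ft_k)^{1/2}$ and $|x_{k+1}-x_k|\le\Delta_k$. Consecutive sampling times differ by at most $(1+\theta)\ell_k$. Summing Eq.~(\ref{step}) and using Eq.~(\ref{jumps}) gives
\[
\Phi_1(x_1)\le(1+C/K)\Big[\int_{t_1}^L\frac{\dot x^2}2dt+\sum_k\ell_k\,\mu(t_k,x_k)\Big]+\frac{CF}K .
\]
The gradient bound and Eq.~(\ref{jumps}) also give $\tilde\phi_1^+(x(t_1))\le\Phi_1(x_1)+CF/K$.

Now average uniformly over $\tau$, and over $e$ with density $\varphi$. The sum over $k$ becomes $\int_{t_1}^L(\varphi*\mu)(t,x(t))\,dt$. Adding Eq.~(\ref{core}), we obtain $\cF\{\mu\}\ge(1-C/K)F$. In view of Eq.~(\ref{conv}), this completes the proof of Eq.~(\ref{main}).

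\section{Universal part of the tail and the crossover}\label{univ}

The remaining analysis is deterministic. The sign $\simeq$ means that the ratio of the two sides tends to one.

\subsection{Relation between the exponents}

Problem (\ref{var}) would be invariant under a common dilation of $t$, $x$ and $F$ if it did not contain $\varphi$. The effect of $\varphi$ is limited by the inequality
\begin{equation}\label{dil}
\cS_{\nu L}\big(\nu F-C_\nu S^{1/3}\big)\le\nu^{1+d}S,\qquad S=\cS_L(F)+1,
\end{equation}
valid for any fixed $\nu>0$.

To prove it, take an admissible $\mu$ of action at most $S$ and set it to zero for $t<t_0=S^{-1/3}$. By Eq.~(\ref{short}) this lowers $\cF$ by at most $CS^{1/3}$. The function $\mu'(t,x)=(\varphi*\mu)(t/\nu,x/\nu)$ has action at most $\nu^{1+d}S$. Every path on $[0,\nu L]$ has $\int(\dot x^2/2+\mu')dt\ge\nu(F-CS^{1/3})$. Apply this to the paths $x(t)-e\min\{1,t/(\nu t_0)\}$ and average over $e$ with density $\varphi$. This replaces $\mu'$ by $\varphi*\mu'$ at an elastic cost $C/(\nu t_0)$, which proves Eq.~(\ref{dil}).

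Suppose now that $S_L(F)\simeq a(F/L^\omega)^{\eta_+}$ uniformly in a window $L^{\alpha_1}\le F\le L^{\alpha_2}$, with $\alpha_1<\alpha_2$, in which Eq.~(\ref{range}) holds and $S_L(F)=o(F^3)$. By Eq.~(\ref{main}), $\cS_L$ has the same form inside the window. Equation (\ref{dil}) gives $\nu^{\eta_+(1-\omega)}\le\nu^{1+d}$ for both $\nu=2$ and $\nu=1/2$. Hence
\begin{equation}\label{eta}
\eta_+=\frac{1+d}{1-\omega}
\end{equation}
in every dimension.

\subsection{Explicit form of the optimal fluctuation}

In the rest of this section we assume that
\begin{equation}\label{power}
p(\mu)\simeq A\mu^q\quad(\mu\to0),\qquad q>\max(2,1+d/2).
\end{equation}
We first replace $p$ by $A\mu^q$ and $\varphi$ by a $\delta$ function. The parabolic solution found for $q=2$ in Ref.~\onlinecite{KK09} then has a direct generalization. With $\gamma=d/(q-1)<2$, put
\begin{equation}\label{sol}
\mu=\mu_0(t)\Big[1-\frac{x^2}{R^2(t)}\Big]_+,\qquad
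\mu_0=\mu_L\Big(\frac{R_L}R\Big)^\gamma,\qquad
\dot R^2=\frac4\gamma(\mu_0-\mu_L),
\end{equation}
where $R$ grows from $R(0)=0$ to $R(L)=R_L$. Since $R\ddot R=-2\mu_0$, the function
\[
\phi(t,x)=\int_t^L\mu_0\,dt'-\frac{\dot R}{2R}x^2
\]
satisfies $-\partial_t\phi+(\nabla\phi)^2/2\le\mu$, with equality for $|x|\le R$. It follows that all paths from the origin have energy at least $\int_0^L\mu_0dt$. Equality holds for the paths $x=R(t)z$ with $|z|\le1$.

The conditions $\int dR/\dot R=L$ and $\int\mu_0dt=F$ are beta integrals. They give
\[
\mu_L=\Big(1-\frac\gamma2\Big)\frac FL,\qquad
R_L=g_\gamma\Big(\frac{FL}\pi\Big)^{1/2},\qquad
g_\gamma=\sqrt{2\gamma(2-\gamma)}\;\frac{\Gamma(1+1/\gamma)}{\Gamma(1/2+1/\gamma)},
\]
where $\Gamma(\cdot)$ is the gamma function. The action is
\begin{equation}\label{Su}
S^{\rm u}(F)=A\,\frac{\Gamma(q+1)}{\Gamma(q+1+d/2)}\Big(1-\frac\gamma2\Big)^{q-1}g_\gamma^d\;
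\frac{F^{q+d/2}}{L^{q-1-d/2}} .
\end{equation}
It has the form (\ref{KK}) with $\eta_+=q+d/2$ and $\omega=1-(1+d)/\eta_+$.

The density $\rho=qA\mu^{q-1}$ is carried by the paths $R(t)z$, and its total mass is $n=dS^{\rm u}/dF$. Let $\mathcal K$ be the mean elastic energy of these paths, and let $p_0^*$ be the Legendre transform of $A\mu^q$. All the paths have energy $F$, and $\rho\mu=A\mu^q+p_0^*(\rho)$. Therefore
\begin{equation}\label{dual}
n\mathcal K+\iint p_0^*(\rho)=nF-S^{\rm u}(F).
\end{equation}

\subsection{Crossover to the non-universal tail}

Let $\cS^0_L$ denote problem (\ref{var}) with the Gaussian density $\mu^2/2U_0$. The replacement $\mu(t,x)\to\nu^2\mu(\nu t,x)$ shows that $\cS_L^0(F)=F^3\cS^0_{LF}(1)$. As $t\to\infty$, $\cS_t^0(1)$ decreases to a limit $\kappa$. This is the amplitude of the cubic tail discussed in Refs.~\onlinecite{KK08,MSV}.

For $d\ge3$ one has $\kappa>0$. Indeed, averaging over the paths $\min(t,t^{2/5})\zeta$ and using the Schwarz inequality gives $F\le C+C[\cS_L^0(F)]^{1/2}$ uniformly in $L$.

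{\em Under assumption (\ref{power}), for $L\to\infty$ and $K^\Gamma F_*(L)\le F\le L^{1-\delta}$ with any fixed $\delta>0$,}
\begin{equation}\label{cross}
S_L(F)\simeq
\begin{cases}
S^{\rm u}(F),&d=1,2,\\[1mm]
\displaystyle\min_{F_1+F_2=F}\big[S^{\rm u}(F_1)+\kappa F_2^3\big],&d\ge3,
\end{cases}
\end{equation}
{\em where $F_1,F_2\ge0$.}

The right-hand side has a bounded logarithmic derivative, so by Eq.~(\ref{main}) it suffices to prove this for $\cS_L$. Let $F_1,F_2$ be the minimizing pair, with $F_2=0$ for $d\le2$. Take solution (\ref{sol}) with $F_1$ in place of $F$. For $d\ge3$ its mass is $n=3\kappa F_2^2$.

For the upper bound, use an almost optimal function for $\cS^0_1(F_2)$ at $t\le1$, and omit it if $F_2\le F^{1/2}$. Use function (\ref{sol}) at $t\ge\epsilon L$, where $\epsilon$ is small and fixed. In this region $\mu\to0$ uniformly. By Eqs.~(\ref{pb}) and (\ref{power}), the total action is asymptotically at most $S^{\rm u}(F_1)+\kappa F_2^3$.

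A path with elastic energy below $F$ has $|x(1)|^2\le2F$, and the convolution with $\varphi$ only averages over bounded shifts of it. Its energy after the time $\epsilon L$ is bounded below by $\phi(\epsilon L,x)$. Since $t\dot R/R\to2/(2+\gamma)<1$ as $t/L\to0$, the elastic energy on $[1,\epsilon L]$ compensates the negative term in $\phi$, up to $O(F/\epsilon L)$. The total energy is thus at least $F_2+\int_{\epsilon L}^L\mu_0dt-o(F)$. Letting $\epsilon\to0$ gives the upper bound.

For the lower bound, let $\mu'$ be any admissible function, with action $S'$. Equations (\ref{pb}) and (\ref{power}) imply that the Legendre transform of $p$ obeys
\[
p^*(\rho)\le(1+\epsilon)p_0^*(\rho)+C_\epsilon\rho^2.
\]
Widen the family of paths to $[R(t)+R_1(t)]z$, where $R_1=\min\{Ft,\sqrt{Ft}\}/\ln L$. This changes $\mathcal K$ by $o(F)$. If $\rho'$ is the new density, then
\[
\int p_0^*(\varphi*\rho')\,dx\le\int p_0^*(\rho)\,dx,\qquad
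\int(\varphi*\rho')^2dx\le Cn^2\min(1,R_1^{-d}).
\]

For $d\le2$, the time integral of the last expression is at most $CnF(F/L)^{q-2}\ln^3L=o(nF)$. Average the energy over the family and use $(\varphi*\rho')\mu'\le p^*(\varphi*\rho')+p(\mu')$. With Eq.~(\ref{dual}) this gives $nF\le nF-S^{\rm u}(F)+S'+o(nF)$. Since $nF=\eta_+S^{\rm u}$, the lower bound follows.

For $d\ge3$, write $S'=S_1+S_2$, where $S_1$ comes from $t\le1$. On that interval, the average of $(\mu'-v_0)_+$ over the shifts $[R+R_1]z$ has Gaussian action at most $S_1$. Because $\cS^0_1(F)\ge\kappa F^3$, some path $Y(t)$ has energy at most $(S_1/\kappa)^{1/3}+1$ in the corresponding potential. Continue $Y$ as a constant for $t>1$ and add it to all paths of the family. The mean elastic energies add, since $\langle z\rangle=0$.

For $t\ge1$ we argue as before. The error is now $Cn^2F^{-d/2}\ln^dL$, which is $o(nF)$ because $n\le3\kappa F^2$ and $F\ge K^\Gamma$. Hence
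\[
nF\le n(S_1/\kappa)^{1/3}+S_2+nF_1-S^{\rm u}(F_1)+o(nF).
\]
By convexity, $n(S_1/\kappa)^{1/3}\le S_1+nF_2-\kappa F_2^3$. Thus $S'\ge S^{\rm u}(F_1)+\kappa F_2^3-o(nF)$. Since $nF=\eta_+S^{\rm u}(F_1)+3\kappa F_2^3$, Eq.~(\ref{cross}) is proved.

\section{Conclusion}\label{concl}

We have shown that the right tail of the free-energy distribution is given, with the accuracy stated in Eq.~(\ref{main}), by the deterministic problem (\ref{var}). The temperature and all fluctuations on smaller scales enter only through $p(\mu)$. A local cost of this kind was known in first-passage percolation for deviations of order $L$ \cite{Verges}. What makes it usable almost down to the width of the distribution is the finite-size estimate (\ref{fs}). It rests on convexity and on a comparison of sub- and superadditive quantities, a strategy familiar from quantitative homogenization \cite{AS}.

The results confirm the relation between the exponents proposed in Refs.~\onlinecite{KK08,MG}, and show that it needs no restriction to $d<4$. They change the picture of the crossover at $d>2$. In Ref.~\onlinecite{KK08} the macroscopic and microscopic fluctuations were expected to give separate contributions to the probability, so that the smaller action wins. According to Eq.~(\ref{cross}), they occur in the same realization and share the free energy. The crossover is therefore smooth. It takes place at
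\[
F\sim L^{(1+d)\omega/(d-2+3\omega)}.
\]
At the point where the two separate actions are equal, the choice $F_1=F_2$ shows that the true action is smaller by a factor of more than four.

Equation (\ref{Su}) can be compared with two known results for a $\delta$-correlated potential. That case is outside our assumptions, so these comparisons are only checks. First, for $q=2$, $A=1/2U_0$ and $d<2$, Eq.~(\ref{Su}) reproduces the amplitude found in Ref.~\onlinecite{KK09}, which equals $8\sqrt2/(15\pi U_0)$ at $d=1$.

Second, take $d=1$ and $U_0=1$. On a wide cylinder of circumference $R$, the Derrida-Lebowitz function \cite{DL,BD} gives
\[
\frac1{LR}\ln\overline{e^{\rho RF}}\simeq\frac\rho5\Big(\frac{3\pi\rho}{2\sqrt2}\Big)^{2/3}
\]
at small $\rho>0$. Its Legendre transform is $(4\sqrt6/5\pi)\mu^{5/2}$, and Eq.~(\ref{Su}) then gives $S^{\rm u}=F^3/3L$. This coincides with the Tracy-Widom tail $s^3/24$ for the flat geometry \cite{PS}, in which $F=L^{1/3}s/2$.

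We have not calculated $p(\mu)$ at small $\mu$. The power law (\ref{power}) remains a hypothesis, as does the identification of $\omega$ in Sec.~\ref{univ} with the growth exponent of $F_*(L)$. The main result (\ref{main}) depends on neither of them.

\appendix

\section{Continuity and typical bounds}\label{reg}

We begin with properties (i) and (ii) of Sec.~\ref{gauss}. Condition on the integrals of $W$ over finitely many boxes of a partition, which is then refined and extended. The conditional mean of an increasing (or concave) functional is an increasing (or concave) function of these independent Gaussian variables, and it converges almost surely. This gives (i). It also gives (ii) for constraints at finitely many pairs $(x,y)$, and hence on a countable dense set of pairs.

On that set, an average over a continuous family of constraints is a limit of finite averages, by the law of large numbers. Since $f$ is continuous, the limiting constraint implies $f\ge\psi$ everywhere for each continuous $\psi$ not exceeding the average. Only this consequence is used.

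To prove the continuity property, restrict the average in Eq.~(\ref{f}) to any set of bridges of positive measure, and normalize it. Let $E$ be the potential energy of a path, and let $\partial$ be a derivative with respect to a component of $x$ or $y$. Then $\partial D$ is the thermal average of $\partial E$. Two applications of Jensen's inequality give
\[
e^{\pm\partial D}\le\langle e^{-E\pm\partial E}\rangle_\beta\,\langle e^{E}\rangle_\beta .
\]
Both $E$ and $\partial E$ are Gaussian, with mean and variance $O(\ell)$. Hence $\overline{e^{c|\nabla D|}}\le Ce^{C\ell}$.

On a unit cube in the space of pairs $(x,y)$, the integral of $e^{c|\nabla D|}$ is therefore below $e^{cz}$ except with probability $Ce^{C\ell-cz}$. In that case, for $z\ge1$, the $L^{4d}$ norm of $\nabla D$ is at most $Cz$. By Morrey's inequality, $D$ is then H\"older continuous with exponent $1/2$ and constant $Cz$. Taking $z=e^{K^{4/3}}$ and summing over a moderate number of cubes proves the continuity property.

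For the unrestricted average we also have $\overline{e^{\pm D}}\le e^{C\ell}$. Thus
\begin{equation}\label{cube}
{\rm Prob}\Big(\sup_{\text{unit cube}}|D|>z\Big)\le Ce^{C\ell-cz}.
\end{equation}

By Eq.~(\ref{F*}), $|D|\le b-1$ at a fixed pair except with probability $Ce^{-K^2}$. Summation over a net extends the bound $|D|\le b$ to any moderate region. Beyond a sufficiently large moderate distance, Eq.~(\ref{cube}) with $z=c|x-y|^2/(K\ell)$ can be summed over unit cubes. Thus, except with probability $e^{-cK^2}$,
\begin{equation}\label{Dlow}
D(x,y)\ge-b-\frac{|x-y|^2}{2K\ell}\qquad(x\in\Omega,\ y\in\mathbb R^d).
\end{equation}
This is the first inequality in Eq.~(\ref{T}).

To estimate $D^{\rm out}$ we may take $x=y=0$. Divide the layer into $n=\lceil\ell\rceil+1$ equal parts. A bridge with $\max|\beta|>w$ either moves by $w/2$ within one part, or exceeds $w/2$ at a division point.

Bridges of the first kind have mean weight at most $Cne^{C\ell-cKGn}$. For the second kind, apply Eq.~(\ref{Dlow}) to the two sublayers on either side of the division point, reversing time in the later one. The Gaussian integral over the position at that point then bounds their total weight by $Cne^{2b-cKG}$. Hence $D^{\rm out}\ge3G$ except with probability $e^{-cK^2}$. Together with $|D|\le b$, this gives $|D^{\rm in}|<2b$.

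Summation over a net gives $D^{\rm out}\ge2G$ for all $x\in\Omega$ and $|x-y|\le w$. We define $\cT$ by this inequality and Eq.~(\ref{Dlow}), so that $\cT$ is increasing. For $|x-y|\le w$, the second inequality in Eq.~(\ref{T}) follows from $e^{-f}\le e^{-f^{\rm loc}}+e^{-2G}$. For $|x-y|>w$, it follows from the first one.

\section{Width of the distribution}\label{width}

By Jensen's inequality and the tilt symmetry, $\overline{D_{t+s}}\le\overline{D_t}+\overline{D_s}$. With $v_0$ set to zero one would have $-Ct\le\overline{D_t}\le0$. The constant $v_0\ge0$ of Sec.~\ref{model} therefore exists, and with this choice $0\le\overline{D_t}\le v_0t$.

Equation (\ref{half}) follows from a standard doubling argument \cite{HN}. Let $\alpha=1/2+\delta<1$, let $t$ be large, and put $K=\ln t$. The quantity $e^{-D_{2t}}$ is a Gaussian average over $z$ of $\exp[-D_{[0,t]}(0,z)-D_{[t,2t]}(z,0)]$. By (iv), continuity and summation over a net, both free energies exceed $\overline{D_t}-t^\alpha$ for all $|z|\le t^2$, with probability close to one. The remaining $z$ have mean weight at most $Ce^{Ct-ct^3}$.

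The median of $D_{2t}$, and by (iv) also its mean, is thus at least $2\overline{D_t}-Ct^\alpha$. Iterating
\[
\overline{D_t}/t\le\overline{D_{2t}}/2t+Ct^{\alpha-1}
\]
gives $\overline{D_t}\le Ct^\alpha$. Together with (iv), this proves Eq.~(\ref{half}).

\end{document}
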